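# Right-angled Coxeter extensions by a single change of generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cunningham, Eisenberg, Piggott and Ruane proved that extending a right-angled Coxeter group by commuting partial conjugations gives a right-angled Coxeter group, provided that those with the same acting letter have disjoint domains. We prove this without induction. One involutive automorphism of an auxiliary group carries the Coxeter relators exactly onto the relators of the extension. We also give short proofs of their characterization of involution graphs and of their recognition procedure, and show that one of the three conditions in the characterization is redundant.

## 1. The theorem, previous work, and what is new

Graphs are finite, simple and nonempty. The star $\operatorname{St}(v)$ consists of $v$ and its neighbours. We write $[x,y]=xyx^{-1}y^{-1}$. A graph $\Gamma$ with vertex set $V$ defines the right-angled Coxeter group
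$$W_\Gamma=\langle\, V\mid v^2\ \ (v\in V),\quad [u,v]\ \ (\{u,v\}\text{ an edge of }\Gamma)\,\rangle .$$

Let $a\in V$, and let $D$ be a nonempty union of components of $\Gamma\setminus\operatorname{St}(a)$. The *partial conjugation* $\chi$ with *acting letter* $a_\chi=a$ and *domain* $D_\chi=D$ is the involutive automorphism of $W_\Gamma$ that sends $v$ to $ava$ for $v\in D$ and fixes the other generators. (An empty domain would give the identity, which we discard.)

The following is the main theorem of [1], stated in its introduction. We have added the defining graph to the statement.

**Theorem A.** *Let $X$ be a set of pairwise commuting partial conjugations of $W_\Gamma$, such that distinct members with the same acting letter have disjoint domains. For $v\in V$, let $\sigma_v$ be the (possibly empty) product of the members of $X$ with acting letter $v$. Then $G=W_\Gamma\rtimes\langle X\rangle$ is a right-angled Coxeter group with Coxeter generating set $\{v\sigma_v:v\in V\}\cup X$.*

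*More precisely, let $\Lambda$ be the graph on $V\sqcup X$ with the following edges:*

1. *$\{\chi,\psi\}$ for distinct $\chi,\psi\in X$;*
2. *$\{\chi,v\}$ for $\chi\in X$ and $v\in V\setminus D_\chi$;*
3. *the edges of $\Gamma$;*
4. *$\{a_\chi,v\}$ for $\chi\in X$ and $v\in D_\chi$.*

*Then $v\mapsto v\sigma_v$, $\chi\mapsto\chi$ defines an isomorphism $W_\Lambda\to G$.*

### Previous work

Charney, Ruane, Stambaugh and Vijayan [3, Theorem 3.6] showed that the group generated by all partial conjugations is right-angled Coxeter when $\Gamma$ has no separating intersection of links. This is recovered in [1] as a corollary of Theorem A.

The only earlier proof of Theorem A that I know is the one in [1, §3.1]. The later paper [2] refers back to it for the case of one partial conjugation. That proof has three stages:

- It treats a single acting letter by comparing two presentations, each with six families of relations, through maps in both directions. The verifications are left to the reader.
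- It shows that the remaining members of $X$ act as partial conjugations of the new Coxeter system, and determines their new domains.
- It inducts on the acting letters, changing the Coxeter system at every step.

The other principal result of [1] is a characterization of the involution graphs of right-angled Coxeter groups, with a procedure that recovers $\Gamma$. It is proved in [1, §4.1] through eleven auxiliary statements.

### What is new

**Section 2 proves Theorem A for all acting letters at once.** The generating set is that of [1]. The new observation is that the change of generators is already an automorphism of the group defined by edges of kinds 1 and 2 alone, and that it matches the remaining relators exactly. This removes the intermediate Coxeter systems, the tracking of domains, the induction and the two-way verification. The proof uses only the presentation of a semidirect product and normal forms in the infinite dihedral group. It also shows that $X$ is a basis of $\langle X\rangle$, a point left implicit in [1].

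**Sections 3 and 4 reprove the characterization and the recognition procedure.** They are independent of Section 2. We construct $\Gamma$ directly by inclusion–exclusion, rather than by analysing the output of the procedure. This shows that the Minimal Vertex Condition of [1] follows from the other two conditions.

No result of [1] is used in any proof below.

## 2. Proof of Theorem A

**Step 1: a dihedral quotient.** Fix $\chi\in X$ and $v\in D_\chi$, and put $a=a_\chi$. The vertices $a$ and $v$ are distinct and nonadjacent. Killing all other generators therefore maps $W_\Gamma$ onto the infinite dihedral group $Q=\langle a,v\mid a^2,v^2\rangle$. We claim:

$$\text{if }\psi\in X\setminus\{\chi\}\text{ has acting letter }a\text{ or }v,\text{ then }a,v\notin D_\psi. \tag{$*$}$$

A domain never contains its own acting letter. If $a_\psi=a$, then $v\notin D_\psi$ by disjointness. If $a_\psi=v$ and $a\in D_\psi$, then
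$$\psi\chi(a)=vav\qquad\text{and}\qquad\chi\psi(a)=avava.$$
These differ in $Q$, contradicting $\psi\chi=\chi\psi$. This proves $(*)$. (The last computation is standard; compare [3, Lemma 3.4].)

Every partial conjugation sends each generator to a conjugate of itself, so it induces an automorphism of $Q$. The one induced by $\chi$ is nontrivial. Every other $\psi\in X$ induces the identity, either by $(*)$ or because its acting letter has been killed. So a product of distinct members of $X$ that includes $\chi$ is nontrivial. As $\chi$ was arbitrary, $\langle X\rangle$ is elementary abelian with basis $X$.

**Step 2: two quotients of one group.** Let $P$ be the right-angled Coxeter group on $V\sqcup X$ defined by the edges of kinds 1 and 2 only. Then $W_\Lambda$ and $G$ are the quotients of $P$ by the following relators.

| | for $W_\Lambda$ | for $G$ |
|---|---|---|
| $\{u,v\}$ an edge of $\Gamma$ | $[u,v]$ | $[u,v]$ |
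| $\chi\in X,\ a=a_\chi,\ v\in D_\chi$ | $[a,v]$ | $[a\chi,v]$ |

For $W_\Lambda$ this is the definition. For $G$ it is the usual presentation of a semidirect product, using Step 1, with the relation $\chi v\chi=ava$ written as $[a\chi,v]=1$.

**Step 3: the change of generators.** Regard $\sigma_v$ as an element of $P$. It squares to $1$, and it commutes with $v$ and with all of $X$. Hence
$$\theta(v)=v\sigma_v\quad(v\in V),\qquad \theta(\chi)=\chi\quad(\chi\in X)$$
respects the relations of $P$ and satisfies $\theta^2=\mathrm{id}$. So $\theta$ is an automorphism of $P$.

In any group, $[xs,yt]=[x,y]$ whenever $s$ and $t$ commute with $x$, with $y$ and with each other. We apply this to the two rows of the table.

In the first row, $u$ and $v$ are adjacent, so a partial conjugation with acting letter $u$ or $v$ has neither vertex in its domain. Thus $\sigma_u$ and $\sigma_v$ commute with both $u$ and $v$ in $P$, and
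$$\theta([u,v])=[u\sigma_u,\,v\sigma_v]=[u,v].$$

In the second row, write $\sigma_a=\chi s$, where $s$ is the product of the other members of $X$ with acting letter $a$. By $(*)$, both $s$ and $\sigma_v$ commute with $a$ and $v$ in $P$. Thus
$$\theta([a,v])=[a\chi s,\,v\sigma_v]=[a\chi,v].$$

So $\theta$ carries the relators for $W_\Lambda$ onto those for $G$, and induces the stated isomorphism $W_\Lambda\to G$. ∎

**Remark.** The same proof works for a graph product of nontrivial cyclic groups, such as a right-angled Artin group, with $\chi(v)=ava^{-1}$ on $D_\chi$. In Step 1 take $Q=\langle a\rangle*\langle v\rangle$. There $vav^{-1}\ne avav^{-1}a^{-1}$, and $\chi$ induces an automorphism of the same order as $a$. So $\langle X\rangle$ is the direct product of the groups $\langle\chi\rangle\cong\langle a_\chi\rangle$. In Steps 2 and 3, let $P$ be the corresponding graph product, use the relator $[a\chi^{-1},v]$, and put $\theta(v)=v\sigma_v^{-1}$, with inverse $v\mapsto v\sigma_v$. It follows that $G$ is a graph product of cyclic groups over $\Lambda$.

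## 3. The characterization of clique graphs

A *clique* is a nonempty set of pairwise adjacent vertices. The *clique graph* $\Gamma_K$, in the terminology of [5], has the cliques of $\Gamma$ as vertices. Two distinct cliques are adjacent when their union is a clique. We show in Section 4 that $\Gamma_K$ is the involution graph of $W_\Gamma$.

Let $\Delta$ be a graph with maximal cliques $\Delta_1,\dots,\Delta_r$. The letters $I,J$ always denote nonempty subsets of $\{1,\dots,r\}$. For any sets $A_1,\dots,A_r$ we write $A_I=\bigcap_{i\in I}A_i$. The Maximal Clique, Minimal Vertex and Inclusion–Exclusion Conditions of [1] are as follows.

- **(MC)** For every $I$ there is an integer $k_I\geq 0$ with $|\Delta_I|=2^{k_I}-1$.
- **(MV)** Every nonempty $\Delta_J$ has a vertex that lies in no $\Delta_I$ with $I\supset J$ and $\Delta_I\subsetneq\Delta_J$.
- **(IE)** For every $J$, the integer $m_J=\sum_{I\supseteq J}(-1)^{|I\setminus J|}k_I$ is nonnegative.

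The *collapsing procedure* of [1] groups the vertices of $\Delta$ into classes with equal stars. It treats each class $[w]$ after all classes whose stars strictly contain $\operatorname{St}(w)$. To treat $[w]$, put
$$S_w=\{x:\operatorname{St}(w)\subseteq\operatorname{St}(x)\}$$
and write $|S_w|=2^k-1$. If $k'$ vertices of $S_w$ have already been chosen, choose $k-k'$ vertices from $[w]$. The output is the subgraph induced on all chosen vertices.

**Theorem B.** *Every clique graph satisfies (MC), (MV) and (IE). Conversely, if $\Delta$ satisfies (MC) and (IE), then $\Delta\cong\Gamma_K$ for a graph $\Gamma$ that is unique up to isomorphism. In that case the collapsing procedure can always be carried out, and its output is isomorphic to $\Gamma$ whatever choices are made.*

In [1] the converse also assumes (MV).

**Proof.** If a finite set is covered by $A_1,\dots,A_r$, call $t(x)=\{i:x\in A_i\}$ the *type* of $x$. Let $n_J$ be the number of elements of type $J$. By inclusion–exclusion, the two systems of equations
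$$|A_J|=\sum_{I\supseteq J}n_I\qquad\text{and}\qquad n_J=\sum_{I\supseteq J}(-1)^{|I\setminus J|}|A_I| \tag{1}$$
are equivalent, and the first clearly holds. So two covers with the same intersection sizes are related by a type-preserving bijection. When a graph is covered by its maximal cliques, distinct vertices are adjacent exactly when their types meet.

This counting is used for uniqueness in Radcliffe's proof of rigidity [6] and at the end of [1, §4.1]. We use it for existence as well. Write $C^*$ for the set of nonempty subsets of $C$. Then, for any finite sets $C_1,\dots,C_r$,
$$\bigcap_{i\in I}C_i^*=(C_I)^*\qquad\text{has }2^{|C_I|}-1\text{ elements.} \tag{2}$$

*Necessity and uniqueness.* Let $\Delta=\Gamma_K$, and let $C_1,C_2,\dots$ be the maximal cliques of $\Gamma$. A nonempty family of vertices of $\Delta$ is a clique exactly when its union is a clique of $\Gamma$, that is, when the family lies in some $C_i^*$. No $C_i^*$ contains another, so we may index so that $\Delta_i=C_i^*$.

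By (2), condition (MC) holds with $k_I=|C_I|$. The vertex $C_J$ witnesses (MV), since $C_J\in\Delta_I$ implies $\Delta_J\subseteq\Delta_I$. By (1),
$$m_J\text{ is the number of vertices of }\Gamma\text{ of type }J. \tag{3}$$
This gives (IE). Since types determine adjacency, it also shows that $\Delta$ determines $\Gamma$.

*Existence.* Assume (MC) and (IE). Take a set $V$ with $m_J$ elements labelled $J$, for each $J$. Let $C_i$ consist of the elements whose label contains $i$. Then $|C_I|=k_I$ by (1). By (2), the covers $(C_i^*)$ and $(\Delta_i)$ have the same intersection sizes. We may therefore identify the vertex set of $\Delta$ with $\bigcup_iC_i^*$ in such a way that $\Delta_i=C_i^*$ for all $i$.

Let $\Gamma$ be the graph on $V$ in which $u,v$ are adjacent when $\{u\},\{v\}$ are adjacent in $\Delta$. A nonempty set $A\subseteq V$ is a clique of $\Gamma$ exactly when its singletons all lie in one $\Delta_i$, that is, when $A\subseteq C_i$ for some $i$. So the vertices of $\Delta$ are precisely the cliques of $\Gamma$. Two distinct vertices $A,B$ are adjacent in $\Delta$ exactly when both lie in some $C_i^*$, that is, when $A\cup B$ is a clique of $\Gamma$. Hence $\Delta=\Gamma_K$.

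*Collapsing.* In $\Delta$ we have $\operatorname{St}(w)=\bigcup_{i\in t(w)}\Delta_i$. By maximality, $\Delta_i\subseteq\operatorname{St}(x)$ if and only if $x\in\Delta_i$. Hence
$$\operatorname{St}(w)\subseteq\operatorname{St}(x)\iff t(w)\subseteq t(x).$$
So the classes correspond to the types occurring in $\Delta$, and $S_w=\Delta_{t(w)}$.

The singleton $\{v\}$ has the same type in $\Delta$ as $v$ has in $\Gamma$. By (3), $\Delta$ thus has at least $m_J$ vertices of type $J$. In particular, $m_J=0$ for every type that does not occur. By downward induction, at type $J$ the procedure asks for
$$k-k'=k_J-\sum_{I\supsetneq J}m_I=m_J$$
vertices, and these are available. The output has $m_J$ vertices of each type $J$, adjacent exactly when their types meet. By (3) it is isomorphic to $\Gamma$. ∎

## 4. The recognition procedure

The *involution graph* of a group has the conjugacy classes of involutions as vertices. Distinct classes are adjacent when they have commuting representatives. A *full system of representatives* is a choice of one element from each class such that adjacent classes receive commuting elements.

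The recognition procedure of [1] takes a group $H$ whose nontrivial torsion elements have order 2 and whose abelianization is a finite-dimensional $\mathbb F_2$-vector space. Write $\bar x$ for the image of $x$ in $H^{\mathrm{ab}}$. The procedure joins two classes of involutions $[x],[y]$ when $\bar x+\bar y$ is the image of an involution.

It returns **False** if there are infinitely many classes, if the resulting graph is not a clique graph, or if there is no full system of representatives. Otherwise it collapses the graph, avoiding product relations by choosing vertices with independent images in $H^{\mathrm{ab}}$. It returns **True** if the chosen representatives define an isomorphism from the Coxeter group of the collapsed graph to $H$, and **Unknown** if not.

The answer True is correct by definition. Part (a) below shows that a right-angled Coxeter group never receives the answer False. Part (b) shows that for such a group the independent choices can be made greedily.

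For a clique $A$ of $\Gamma$, put $w_A=\prod_{v\in A}v$. Its image in $W_\Gamma^{\mathrm{ab}}=\mathbb F_2^V$ is the indicator vector $1_A$. We use one standard fact [4, Theorem 12.3.4], [6, Lemma 2]: every finite subgroup of a Coxeter group is conjugate into a finite subgroup generated by a subset of the Coxeter generators. In particular, every involution of $W_\Gamma$ is conjugate to some $w_A$.

**Proposition C.**

*(a) The map $A\mapsto[w_A]$ identifies $\Gamma_K$ with the involution graph of $W_\Gamma$, and the $w_A$ form a full system of representatives. Two classes $[x],[y]$ are adjacent exactly when $\bar x+\bar y$ is the image of an involution.*

*(b) Identify each vertex $A$ of $\Delta=\Gamma_K$ with $1_A$. The collapsing procedure can be run by extending, at each step and in any way, the vertices already chosen in $S_w$ to a basis of the span of $S_w$. The final chosen set is then a basis of $W_\Gamma^{\mathrm{ab}}$.*

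**Proof.** (a) The vectors $1_A$ are distinct and nonzero, so $A\mapsto[w_A]$ is a bijection onto the classes of involutions. For distinct cliques $A,B$ we have a cycle of implications.

- If $A\cup B$ is a clique, then $w_A$ and $w_B$ commute.
- If some conjugates of $w_A$ and $w_B$ commute, then their product is an involution with image $1_A+1_B$.
- If $1_A+1_B$ is the image of an involution, then the symmetric difference $A\triangle B$ is a clique. Any two vertices of $A\cup B$ lie together in $A$, in $B$ or in $A\triangle B$, so $A\cup B$ is a clique.

This proves all of (a).

(b) In the notation of Section 3, $\Delta_J$ is the set of nonzero vectors of the coordinate subspace $\mathbb F_2^{C_J}$. Consider the step at type $J$. By induction, the $k'$ vertices already chosen in $\Delta_J$ span
$$E=\sum_I\mathbb F_2^{C_I},$$
where $I$ runs over the types occurring in $\Delta$ that strictly contain $J$.

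Now $E$ is the coordinate subspace on those vertices of $\Gamma$ whose type strictly contains $J$. Its dimension is $\sum_{I\supsetneq J}m_I=k'$, so the $k'$ chosen vectors are independent. Any extension to a basis of $\mathbb F_2^{C_J}$ adds $k_J-k'$ vectors outside $E$. These have type exactly $J$, so adding them is a legal step of the procedure.

At the end, the chosen vectors span $\mathbb F_2^V$, because every $v$ lies in $C_{t(v)}$. There are $\sum_Jm_J=|V|$ of them, so they form a basis. ∎

## References

[1] C. Cunningham, A. Eisenberg, A. Piggott and K. Ruane, *Recognizing right-angled Coxeter groups using involutions*, Pacific J. Math. **284** (2016), no. 1, 41–77. Section numbers refer to arXiv:1410.4589.

[2] C. Cunningham, A. Eisenberg, A. Piggott and K. Ruane, *CAT(0) extensions of right-angled Coxeter groups*, arXiv:1508.05403.

[3] R. Charney, K. Ruane, N. Stambaugh and A. Vijayan, *The automorphism group of a graph product with no SIL*, Illinois J. Math. **54** (2010), 249–262; arXiv:0910.4886.

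[4] M. W. Davis, *The Geometry and Topology of Coxeter Groups*, Princeton University Press, 2008.

[5] S.-h. Kim and T. Koberda, *Embedability between right-angled Artin groups*, Geom. Topol. **17** (2013), 493–530.

[6] D. G. Radcliffe, *Rigidity of right-angled Coxeter groups*, arXiv:math/9901049 (1999, revised 2026).
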